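\documentclass[pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\I{\mathrm{i}}
\def\e{\mathrm{e}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\emax{\operatorname{eig}_{\max}}
\def\E{\mathbb{E}}
\def\sfV{\mathsf{V}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}

\begin{document}
\title{Error tradeoff relation for the position of a relativistic particle of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the tradeoff between the errors in two transverse shift parameters of a massive particle, for a moving observer who does not read the spin. Funada and Suzuki established such a tradeoff for a Gaussian wave packet of spin $1/2$. Here it is proved for every nonzero spin and every rotationally symmetric packet. For single-copy measurements it holds for every spin projection and every nonzero velocity. For full polarization it also holds for collective measurements, whereas for partial polarization it can disappear at isolated velocities. For a fully polarized particle, the single-copy and collective error regions are determined exactly in the limit of large spin, and they are shown to differ. For broad packets, both limits approach the strongest tradeoff that a two-parameter model can have, at any nonzero velocity.
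\end{abstract}

\maketitle

\section{Introduction}

When a quantum state carries several unknown parameters, the measurements that suit them individually may be incompatible \cite{helstrom,holevo}. The symmetric logarithmic derivative (SLD) Cram\'er-Rao (CR) bound is then out of reach, and a gain in accuracy for one parameter costs accuracy for another. Collective measurements on many copies remove this cost exactly when the SLDs commute on average \cite{ragy}.

Relativity gives a natural source of incompatibility. A Lorentz boost rotates the spin of a particle through a momentum-dependent angle, so that spin and momentum become entangled \cite{weinberg,peres}. Funada and Suzuki \cite{fs1} examined how this Wigner rotation affects the estimation of the two shifts transverse to the boost when the spin is not measured. In Ref.~\cite{fs2}, they combined the SLD bound with the $\lambda$LD bounds \cite{yamagata} and proved that every moving observer faces a tradeoff. Their proof concerns a Gaussian packet of spin $1/2$, whose state has rank two and whose Fisher information reduces to two integrals.

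The general theory has advanced since then. The Holevo bound is now known to be determined by the family of $\lambda$LD matrices \cite{yt,hamada}. For single copies, the inequality of Lu and Wang \cite{lu} holds for all states, and the two-parameter pure-state problem is solved \cite{matsumoto,yung}. These results do not decide whether a tradeoff exists at higher spin. There the state has rank $2s+1$, and the mean commutator of the SLDs is a sum of terms of both signs. To our knowledge, this case has not been treated.

This paper has two main results. The first (Theorem~\ref{th:exist}) extends the existence theorem of Ref.~\cite{fs2} to every spin and every rotationally symmetric packet. It also shows how the answer depends on the polarization and on the class of measurements. The second (Theorem~\ref{th:limit}) gives the exact single-copy and collective error regions in the limit of large spin, with matching lower and upper bounds. The indicator of Ref.~\cite{fs2} never exceeds $26\%$ of the SLD bound at spin $1/2$. We find that the corresponding ratio becomes arbitrarily large at higher spin.

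The paper is organized as follows. Section~II defines the model and gives its Fisher information matrices. Section~III introduces two indicators and states the main results. Section~IV discusses their consequences, and Sec.~V concludes. The proofs are in the appendices.

\section{Model and Fisher information matrices}

\subsection{Physical model}

We keep the geometry of Refs.~\cite{fs1,fs2} and set $\hbar=c=1$. A particle of mass $m>0$ and spin $s\ge1/2$ has zero momentum along $z$ and a definite spin projection $S_z=\mu$. Its transverse momentum $p=(p_1,p_2)$ has polar coordinates $(r,\phi)$. Its normalized wave function $f\in L^2(\mathbb R^2)$ depends only on $r$. We write
\begin{equation}
\E[\,\cdot\,]=\int d^2p\,|f|^2(\,\cdot\,),\qquad \gamma=\sqrt{1+r^2/m^2}.
\end{equation}
Throughout, we assume that $\nabla f\in L^2$ and that all moments $\E r^k$ are finite. The Gaussian packet of Ref.~\cite{fs2} is $f=\kappa\pi^{-1/2}\e^{-\kappa^2r^2/2}$. The parameters $\theta=(\theta_1,\theta_2)$ are encoded by $\e^{-\I\theta\cdot p}$.

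\subsection{Parametric model: moving frame}

The observer moves along $z$ with velocity $V\in(0,1]$, where $V=1$ denotes the relativistic limit. Put $v=\sqrt{1-V^2}$ and $\tau=V/(1+v)$. The Wigner angle $\alpha(r)$ does not depend on the spin. Its expression in Ref.~\cite{fs2} is equivalent, up to orientation, to
\begin{equation}\label{eq:w}
w:=\tan\frac\alpha2=\frac{\tau r}{m(\gamma+1)}.
\end{equation}
Thus $\alpha$ is strictly increasing, and $0<\alpha<\pi/2$ for $r>0$.

Let $N=2s$. Label the spin basis by $k=S_z+s\in\{0,\dots,N\}$, and put $n=\mu+s$. The Wigner rotation is
\begin{equation}
D(p)=\e^{\I\phi S_z}d(\alpha)\e^{-\I\phi S_z},\qquad d(\alpha)=\e^{\alpha(S_+-S_-)/2}.
\end{equation}
The phase convention is that of Ref.~\cite{fs2}; the opposite one amounts to $\theta_2\to-\theta_2$. The boost leaves $p$ unchanged, so we continue to use $p$ as the momentum label. With $d_k=\bra kd(\alpha)\ket n$, which is real, the state at $\theta=0$ is
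\begin{equation}
\Psi=f\,D(p)\ket n=\sum_{k=0}^N\psi_k\otimes\ket k,\qquad
\psi_k=f\,\e^{\I(k-n)\phi}d_k .
\end{equation}
Tracing out the spin gives the model
\begin{equation}\label{eq:model}
\rho_\theta=\e^{-\I\theta\cdot p}\rho\,\e^{\I\theta\cdot p},\qquad \rho=\sum_{k=0}^N\ket{\psi_k}\bra{\psi_k}.
\end{equation}
The $\psi_k$ have different angular momenta and are therefore orthogonal. None of them vanishes, since $d_k$ has only finitely many zeros as a function of $r$. The model is covariant under shifts, so we work at $\theta=0$.

\subsection{SLD and $\lambda$LD Fisher information matrices}

For $k=0,\dots,N$ and $j=1,\dots,N$, define
\begin{equation}\label{eq:defs}
\rho_k=\E d_k^2,\quad M_j=\E[r\,d_{j-1}d_j],\quad
\bar\rho_j=\frac{\rho_{j-1}+\rho_j}2,\quad
t_j=\frac{\rho_{j-1}-\rho_j}{\rho_{j-1}+\rho_j},\quad G_j=\frac{M_j}{\bar\rho_j},
\end{equation}
and set $G_0=G_{N+1}=0$. For $|\lambda|<1$, the $\lambda$LD Fisher information matrix \cite{yamagata} is
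\begin{equation}\label{eq:Jl}
(J_\lambda)_{ab}=\sum_{k,l}\frac{2(\partial_a\rho)_{kl}(\partial_b\rho)_{lk}}{(1-\lambda)\rho_k+(1+\lambda)\rho_l}.
\end{equation}
The sum runs over an eigenbasis of $\rho$, kernel included, and omits the terms with $\rho_k=\rho_l=0$. The value $\lambda=0$ gives the SLD matrix.

\begin{proposition}\label{pr:J}
The matrix $J_\lambda$ has eigenvectors $(1,\pm\I)$ and eigenvalues $\mathcal J(\lambda)$ and $\mathcal J(-\lambda)$, where
\begin{equation}\label{eq:calJ}
\mathcal J(\lambda)=\frac{2}{1-\lambda^2}\Big[\E r^2-\sum_{j=1}^N\frac{\bar\rho_jG_j^2}{1-\lambda t_j}\Big].
\end{equation}
The SLD matrix is $J:=\mathcal J(0)>0$ times the identity. The SLDs $L_1,L_2$ satisfy
\begin{equation}\label{eq:U}
U:=\im\tr(\rho L_1L_2)=\sum_{j=1}^N(\rho_{j-1}-\rho_j)G_j^2 .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:J}. For $s=1/2$, $\mu=-1/2$ and the Gaussian packet, $t_1$ and $\sqrt2\kappa M_1$ are the integrals $\xi$ and $\zeta$ of Ref.~\cite{fs2}, and Eq.~\eqref{eq:calJ} gives the eigenvalues of the matrix found there.

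\section{Tradeoff relation for the estimation error}

\subsection{Indicators of the tradeoff relation}

We use two sets of mean-square-error (MSE) matrices $\sfV$.

The \emph{single-copy region} $\cS$ consists of the MSE matrices of all locally unbiased estimators based on a measurement of one copy of $\rho_\theta$.

The \emph{Holevo region} $\cH$ consists of the real symmetric $\sfV$ with $\sfV\ge Z(X):=[\tr\rho X_aX_b]$ for some Hermitian $X_1,X_2$ satisfying $\tr\rho X_a=0$ and $\tr X_a\partial_b\rho=\delta_{ab}$. For a weight $W>0$, the infimum of $\tr W\sfV$ over $\cH$ is the Holevo bound. It bounds the weighted MSE, multiplied by the number of copies, for any collective measurement. It is also asymptotically attainable \cite{holevo,hm,yfg}.

The operators $\rho$ and $\partial_a\rho$ are supported on a finite-dimensional subspace, so results for finite-dimensional local models apply. In particular, Theorem~1 of Ref.~\cite{yt} states that, at any rank and for a positive definite SLD matrix,
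\begin{equation}\label{eq:YT}
\cH=\bigcap_{0\le\lambda<1}\{\sfV:\sfV\ge J_\lambda^{-1}\}.
\end{equation}
Together with Eq.~\eqref{eq:calJ}, this describes $\cH$ exactly at every spin.

We say that a region has a tradeoff if its closure contains no matrix with $\sfV_{11}=\sfV_{22}=1/J$. Following Ref.~\cite{fs2}, we measure the strength of the tradeoff by
\begin{equation}\label{eq:omega}
\omega=\inf\{\sfV_{22}-1/J:\ \sfV\text{ in the closure of the region},\ \sfV_{11}=1/J\}.
\end{equation}
The indicator $\omega(\lambda)$ of Ref.~\cite{fs2} is the lower bound on $\omega$ supplied by one $\lambda$LD inequality. We also use the two dimensionless indicators
\begin{equation}
\beta=\frac{|U|}J,\qquad
\hat\beta=\frac1J\sum_{k=0}^N\rho_k\,|G_{k+1}^2-G_k^2| .
\end{equation}

\begin{lemma}\label{le:angle}
Define $\vartheta_a\in[0,\pi/2)$ by $\cos^2\vartheta_a=1/(J\sfV_{aa})$. Then
\begin{equation}\label{eq:angle}
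\vartheta_1+\vartheta_2\ge\arcsin\beta\quad(\sfV\in\cH),\qquad
\vartheta_1+\vartheta_2\ge\arcsin\hat\beta\quad(\sfV\in\cS).
\end{equation}
If $\beta=0$, then $\cH$ contains $1/J$ times the identity.
\end{lemma}

This is an inequality of the Lu-Wang type \cite{lu}, which rests on the error relations of Branciard and Ozawa \cite{branciard,ozawa}. A short proof is included in Appendix~\ref{app:J}. The task is now to decide when the indicators are positive.

\subsection{Existence of the tradeoff relation}

The first main result is the following.

\begin{theorem}\label{th:exist}
Let $s\ge1/2$ and the packet $f$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\mu=\pm s$, then $\beta>0$ for every $V\in(0,1]$. Every moving observer faces a tradeoff, even with collective measurements.
\item[(ii)] For every $\mu$ and every $V\in(0,1]$, we have $\hat\beta>0$. Every moving observer faces a single-copy tradeoff.
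\item[(iii)] If $\mu=0$, then $\beta=0$ for all $V$. If $0<|\mu|<s$, then $\beta>0$ except on a set of velocities with no accumulation point in $[0,1)$. This set is nonempty for $s=3/2$, $\mu=-1/2$ and Gaussian packets with sufficiently small $m\kappa$.
\end{enumerate}
\end{theorem}

Part (i) is the most delicate, because the sum \eqref{eq:U} has terms of both signs. We write each term as an increasing weight times a remainder, and bound the remainder below by a telescoping difference (Appendix~\ref{app:pol}). For part (ii), the vanishing of $\hat\beta$ would force all the $M_j$ to vanish, which contradicts a sum rule. Part (iii) follows from analyticity in $V$ and an explicit sign change. Parts (ii) and (iii) are proved in Appendix~\ref{app:other}.

The criterion of Ref.~\cite{fs2} carries over as well. Since $\mathcal J'(0)=-U$, the off-diagonal entry of $J_\lambda^{-1}$ has modulus $\lambda\beta/J+O(\lambda^3)$, while its diagonal entries are $1/J+O(\lambda^2)$. Hence, whenever $\beta>0$, the $\lambda$LD bound cuts off the corner of the SLD bound for all small $\lambda>0$.

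\subsection{Exact tradeoff relation at large spin}

Let $e_r,e_\phi$ be the polar unit vectors in the $p$ plane, and define
\begin{equation}\label{eq:Q}
y=\frac{m(\gamma+v)}V,\qquad Q(p)=y^2\big(\gamma^2e_re_r^{\mathsf T}+e_\phi e_\phi^{\mathsf T}\big),\qquad
A=\frac{\E[y^2(\gamma^2+1)]}2,\qquad B=\E[y^2\gamma].
\end{equation}
Then $\E Q$ is $A$ times the identity, and
\begin{equation}\label{eq:binf}
\beta_\infty:=\frac BA=\frac{2\,\E[\gamma(\gamma+v)^2]}{\E[(\gamma^2+1)(\gamma+v)^2]}\in(0,1).
\end{equation}
We say that a sequence of sets converges to $\mathcal R$ if every subsequential limit of their elements lies in $\mathcal R$, and every point of $\mathcal R$ is a limit of their elements. The largest eigenvalue of a matrix is denoted by $\emax$.

\begin{theorem}\label{th:limit}
Fix $f$ and $V\in(0,1]$. Let $\mu=\pm s$ and $s\to\infty$.
\begin{enumerate}
\item[(i)] We have $sJ/2\to A$ and $\beta\to\beta_\infty$.
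\item[(ii)] The regions $(2/s)\cS$ converge to
\begin{equation}\label{eq:Sinf}
\cS_\infty=\big\{\sfV>0:\ \tr W\sfV^{-1}\le\E\,\emax(WQ)\ \text{ for all real }W\ge0\big\}.
\end{equation}
Every point of $\cS_\infty$ is approached by estimators that are unbiased at every $\theta\in\mathbb R^2$.
\item[(iii)] The regions $(2/s)\cH$ converge to the set $\cH_\infty$ of real symmetric matrices whose eigenvalues are $(A\cos^2\vartheta_1)^{-1}$ and $(A\cos^2\vartheta_2)^{-1}$, with $\vartheta_a\in[0,\pi/2)$ and
\begin{equation}\label{eq:Hinf}
\vartheta_1+\vartheta_2\ge\arcsin\beta_\infty .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limit}. Its idea is that a large spin records the momentum with an error of order $s^{-1/2}$. Near each $p$, the model then behaves like a coherent-state shift model with SLD matrix $2Q(p)/s$. A single-copy measurement must settle the incompatibility at each $p$ separately. This gives Eq.~\eqref{eq:Sinf}, which is a momentum average of constraints of the Gill-Massar form \cite{gm}. A collective measurement can combine different momenta, and it reaches the region known for a pure-state model with incompatibility $\beta_\infty$ \cite{matsumoto,lu}.

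Theorems~\ref{th:exist}(i) and \ref{th:limit}(i) together give $\inf_s\beta>0$. For full polarization, the tradeoff is therefore uniform in the spin. The limit regions also give closed formulas, in which $\omega$ is defined by Eq.~\eqref{eq:omega} with $A$ in place of $J$.

\begin{corollary}\label{co}
For the single-copy and the collective limit regions, respectively,
\begin{align}
A\omega&=\frac{\beta_\infty}{1-\beta_\infty},& \min\tr\sfV&=\frac4{\E[y^2\gamma^2]}&&(\cS_\infty),\label{eq:coS}\\
A\omega&=\frac{\beta_\infty^2}{1-\beta_\infty^2},& \min\tr\sfV&=\frac4{A+\sqrt{A^2-B^2}}&&(\cH_\infty).\label{eq:coH}
\end{align}
Both quantities are strictly larger for $\cS_\infty$ than for $\cH_\infty$.
\end{corollary}

The proof is in Appendix~\ref{app:co}. By Theorem~\ref{th:limit}, these values of $A\omega$ are lower bounds on $\liminf_{s\to\infty}J\omega$ for the finite-spin regions.

\section{Discussion}

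\subsection{Comparison to spin $1/2$}

For the Gaussian packet of spin $1/2$, the largest value of the indicator of Ref.~\cite{fs2} is its limit $\lambda\to0$:
\begin{equation}
J\omega(0)=\frac{\xi^2\zeta^4}{(1-\zeta^2)^2-\xi^2\zeta^2},\qquad
\xi=\E\cos\alpha,\qquad \zeta^2=\frac{\kappa^2}2(\E[r\sin\alpha])^2 .
\end{equation}
We have $\zeta^2\le\kappa^2(\E r)^2/2=\pi/8$. The Cauchy-Schwarz inequality also gives $\zeta^2\le\E[\sin^2\alpha]/2<1-\xi$. Therefore $J\omega(0)<\zeta^4/(1-\zeta^2)<0.26$ for all $V$ and $\kappa$. Section~\ref{sec:spread} shows that no such ceiling exists when the spin is allowed to grow.

\subsection{Strength of the tradeoff relation for slow observers}

At fixed spin, $\beta=O(V^2)$ as $V\to0$, by Eq.~\eqref{eq:small}. In contrast, Eq.~\eqref{eq:binf} depends on the velocity only through $v\in[0,1]$, and it has a positive limit as $V\to0$. The limits $s\to\infty$ and $V\to0$ therefore do not commute. For a slow observer, the relative strength of the tradeoff is of order one once the spin is large enough. The absolute errors in this regime grow linearly in $s$. For example, the least single-copy value of $\tr\sfV$ is asymptotic to
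\begin{equation}
\frac{2sV^2}{m^2\,\E[\gamma^2(\gamma+v)^2]} .
\end{equation}

\subsection{Dependence on the spread of the wave function}\label{sec:spread}

For the Gaussian packet, $\kappa^2r^2$ is exponentially distributed with mean one. Equation~\eqref{eq:binf} then gives
\begin{equation}
1-\beta_\infty=\frac{\E[(\gamma-1)^2(\gamma+v)^2]}{\E[(\gamma^2+1)(\gamma+v)^2]}\sim\frac1{4(m\kappa)^4}\qquad(m\kappa\to\infty).
\end{equation}
Thus $A\omega\sim4(m\kappa)^4$ for single copies and $A\omega\sim2(m\kappa)^4$ for collective measurements, at every $V>0$.

In the same limit, $Q/A$ tends to the identity in mean. The conditions \eqref{eq:Sinf} and \eqref{eq:Hinf} then both become $\tr(A\sfV)^{-1}\le1$. For diagonal $\sfV$, this is the Arthurs-Kelly form \cite{ak}
\begin{equation}
(A\sfV_{11}-1)(A\sfV_{22}-1)\ge1 .
\end{equation}
No model with the same SLD matrix can have a stronger tradeoff, because a random choice between the two SLD measurements always attains this hyperbola.

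\section{Conclusion}

The tradeoff caused by the Wigner rotation is special neither to spin $1/2$ nor to Gaussian packets. In the model \eqref{eq:model}, every moving observer who measures single copies faces it. Collective measurements cannot remove it from a fully polarized particle, although they can remove it for other spin projections. At large spin, both error regions have explicit limits, and collective measurements keep a strict advantage.

We have not determined the exact single-copy region at finite spin, or a rate of convergence in Theorem~\ref{th:limit}. Packets with a spread of longitudinal momentum also lie outside this analysis.

\appendix

\section{Fisher information matrices and the angle inequality}\label{app:J}

\subsection{Proof of Proposition~\ref{pr:J}}

Let $\mathcal X$ be the real space of vectors $X\Psi$, where $X$ is Hermitian on $L^2(\mathbb R^2)$. The $\psi_k$ are linearly independent. Hence $\sum_kx_k\otimes\ket k$ lies in $\mathcal X$ if and only if the matrix $\langle\psi_j,x_k\rangle$ is Hermitian.

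If $g$ is a Hermitian operator on the spin, then $\langle X\Psi,g\Psi\rangle$ is real. It follows that
\begin{equation}\label{eq:free}
\tr X\partial_a\rho=\re\langle X\Psi,\,-2\I(p_a-g)\Psi\rangle .
\end{equation}
This freedom in the purification is the one used in Refs.~\cite{fi,escher}. If $\ell_a=-2\I(p_a-g_a)\Psi$ lies in $\mathcal X$, then $\ell_a=L_a\Psi$ for an SLD $L_a$. For any other Hermitian $\tilde g_a$, the vector $\tilde\ell_a=-2\I(p_a-\tilde g_a)\Psi$ then satisfies
\begin{equation}\label{eq:pyth}
\|\tilde\ell_a\|^2=\|\ell_a\|^2+\|\tilde\ell_a-\ell_a\|^2 .
\end{equation}

Put $p_\pm=p_1\pm\I p_2$, and choose $g_1,g_2$ by $g_1+\I g_2=\sum_jG_j\ket{j-1}\bra j$. Then $\ell_1=-\I(\eta^++\eta^-)$ and $\ell_2=\eta^--\eta^+$, where $\eta^\pm$ have the spin components
\begin{equation}
\eta^+_k=p_+\psi_k-G_{k+1}\psi_{k+1},\qquad \eta^-_k=p_-\psi_k-G_k\psi_{k-1}.
\end{equation}
By angular momentum, their only overlaps with the $\psi_j$ are
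\begin{equation}
\langle\psi_j,\eta^+_{j-1}\rangle=M_jt_j,\qquad \langle\psi_{j-1},\eta^-_j\rangle=-M_jt_j .
\end{equation}
Both $\ell_a$ therefore lie in $\mathcal X$. Using $2M_j=G_j(\rho_{j-1}+\rho_j)$, we also find
\begin{equation}
\langle\eta^+_k,\eta^-_k\rangle=0,\qquad
\|\eta^+_k\|^2=\E[r^2d_k^2]-\rho_kG_{k+1}^2,\qquad
\|\eta^-_k\|^2=\E[r^2d_k^2]-\rho_kG_k^2 .
\end{equation}
For every real diagonal spin operator $\sigma=\operatorname{diag}(\sigma_k)$, this yields
\begin{equation}\label{eq:ell}
\|\ell_a\|^2=2\E r^2-2\sum_j\bar\rho_jG_j^2=J,\qquad
\langle\ell_1,\sigma\ell_2\rangle=\I\sum_k\sigma_k\rho_k(G_{k+1}^2-G_k^2).
\end{equation}
Taking $\sigma=1$ proves Eq.~\eqref{eq:U}. If $J$ were zero, $p_1$ would leave the span of the $\psi_k$ invariant. It would then have an eigenvector in $L^2$, which is impossible.

Rotational invariance gives the eigenvectors $(1,\pm\I)$ of $J_\lambda$. Let $a=(1-\lambda)/2$ and $b=(1+\lambda)/2$. By Eq.~\eqref{eq:Jl}, the eigenvalues are
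\[
\frac12\sum_{k,l}\frac{(\rho_k-\rho_l)^2}{a\rho_k+b\rho_l}\,|(p_\pm)_{kl}|^2,
\qquad\text{where}\qquad
\frac{(\rho_k-\rho_l)^2}{a\rho_k+b\rho_l}=\frac{\rho_k}a+\frac{\rho_l}b-\frac{\rho_k\rho_l}{ab(a\rho_k+b\rho_l)} .
\]
The first two terms contribute $\E r^2/(2ab)$. In the third, only neighboring indices in the support occur, and $\rho_j\rho_{j-1}|(p_+)_{j,j-1}|^2=M_j^2$. This proves Eq.~\eqref{eq:calJ}. \qed

\subsection{Proof of Lemma~\ref{le:angle}}

Let $\sfV\in\cS$. A Naimark dilation represents the estimator by commuting self-adjoint operators $X_1,X_2$ that do not act on the spin. Equation~\eqref{eq:free} remains valid. The vectors $x_a=X_a\Psi$ satisfy $\|x_a\|^2=\sfV_{aa}$ and $\re\langle x_a,\ell_b\rangle=\delta_{ab}$. Moreover, $\langle x_1,\sigma x_2\rangle$ is real. Choose signs $\sigma_k=\pm1$ so that $\langle\ell_1,\sigma\ell_2\rangle=\I J\hat\beta$.

Measure angles with the real inner product $\re\langle\cdot,\cdot\rangle$. The successive angles between the four vectors
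\[
x_1,\quad\ell_1,\quad-\I\sigma\ell_2,\quad-\I\sigma x_2
\]
are $\vartheta_1$, $\arccos\hat\beta$ and $\vartheta_2$. The first and last vectors are orthogonal. The triangle inequality for angles now gives the second bound in Eq.~\eqref{eq:angle}.

For $\sfV\in\cH$, take $x_a=X_a\Psi\oplus x'_a$, where the $x'_a$ have Gram matrix $\sfV-Z(X)$. Then $\langle x_1,x_2\rangle$ is real, and the same argument applies with $\sigma=\pm1$. Finally, if $\beta=0$, the choice $X_a=L_a/J$ makes $Z(X)$ equal to $1/J$ times the identity. \qed

\section{Proof of $\beta>0$ for full polarization}\label{app:pol}

Replacing $\mu$ by $-\mu$ reverses the index $k$ and reflects $\theta_2$. It therefore suffices to take $\mu=-s$ and prove $U>0$. In this case,
\begin{equation}
d_k=\binom Nk^{1/2}\frac{w^k}{(1+w^2)^{N/2}},\qquad d_j=\sqrt{b_j}\,w\,d_{j-1},\qquad b_j=\frac{N+1-j}j .
\end{equation}

\subsection{Two increasing sequences}

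For $j=1,\dots,N$, put
\begin{equation}
z_j=\frac{\E[w^2d_{j-1}^2]}{\E d_{j-1}^2},\qquad h_j=\frac{\E[(r/w)d_j^2]}{\E d_j^2}>0 .
\end{equation}
Since $0<w<1$ almost everywhere, we have $0<z_j<1$.

Both sequences are nondecreasing. To see this, note that passing from $j$ to $j+1$ reweights the probability measure in each average by $w^2$. The functions $w^2$ and $r/w=m(\gamma+1)/\tau$ both increase with $r$, and two increasing functions of one variable have nonnegative covariance.

We have $\rho_j=b_jz_j\rho_{j-1}$ and $M_j=h_j\rho_j/\sqrt{b_j}$. Therefore $G_j^2=h_j^2z_j(1-t_j^2)$, and
\begin{equation}\label{eq:UD}
U=\sum_{j=1}^Nh_j^2\Delta_j,\qquad \Delta_j=2\bar\rho_jz_jt_j(1-t_j^2).
\end{equation}

\subsection{A telescoping bound}

For $0<z<1$ and $0\le j\le N+1$, define
\begin{equation}
T_j(z)=\frac{j-(N+1-j)z}{j+(N+1-j)z},
\end{equation}
so that $T_j(z_j)=t_j$. As a function of a real variable $j$, it has derivative $2(N+1)z/[j(1-z)+(N+1)z]^2$. This derivative is strictly decreasing, and hence
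\begin{equation}\label{eq:concave}
T_{j-1}(z)+T_{j+1}(z)<2T_j(z)\qquad(1\le j\le N).
\end{equation}
Next, for $1\le j\le N+1$, set
\begin{align}
\Phi_j(z)&=z\,[1+T_{j-1}(z)]\,[1-T_j(z)]\nonumber\\
&=4(j-1)(N+1-j)\cdot\frac z{j-1+(N+2-j)z}\cdot\frac z{j+(N+1-j)z}.
\end{align}
The second line shows that $\Phi_j$ is nonnegative and nondecreasing in $z$, and that $\Phi_1=\Phi_{N+1}=0$.

Using $\rho_{j-1}=\bar\rho_j(1+t_j)$, $\rho_j=\bar\rho_j(1-t_j)$ and Eq.~\eqref{eq:concave}, we obtain
\begin{equation}
\rho_{j-1}\Phi_j(z_j)-\rho_j\Phi_{j+1}(z_j)
=\bar\rho_jz_j(1-t_j^2)\,[T_{j-1}(z_j)+T_{j+1}(z_j)]<\Delta_j .
\end{equation}
Put $P_j=\rho_{j-1}\Phi_j(z_j)\ge0$ for $j\le N$, and $P_{N+1}=0$. Since $z_j\le z_{j+1}$, we have $\rho_j\Phi_{j+1}(z_j)\le P_{j+1}$. Thus $\Delta_j>P_j-P_{j+1}$. Inserting this in Eq.~\eqref{eq:UD} and summing by parts with $P_1=0$ gives
\begin{equation}
U>\sum_{j=1}^Nh_j^2(P_j-P_{j+1})=\sum_{j=2}^N(h_j^2-h_{j-1}^2)P_j\ge0 .
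\end{equation}
This proves Theorem~\ref{th:exist}(i). \qed

\section{Other spin projections}\label{app:other}

\subsection{Positivity of $\hat\beta$}

Suppose that $\hat\beta=0$. All $\rho_k$ are positive and $G_0=0$, so every $G_j$, and hence every $M_j$, vanishes. On the other hand,
\[
d^\dagger S_xd=S_x\cos\alpha-S_z\sin\alpha,\qquad d^\dagger S_zd=S_z\cos\alpha+S_x\sin\alpha .
\]
Take the expectation of $S_x$ in $d(\alpha)\ket n$, multiply by $r$, and average over $p$. This gives
\begin{equation}
\sum_j\sqrt{j(N+1-j)}\,M_j=-\mu\,\E[r\sin\alpha],
\end{equation}
which is nonzero for $\mu\ne0$. For $\mu=0$, the same calculation with $S_xS_z+S_zS_x$ gives
\begin{equation}
\sum_j\sqrt{j(N+1-j)}\,(2j-1-N)M_j=s(s+1)\,\E[r\sin\alpha\cos\alpha]>0 .
\end{equation}
Either way we have a contradiction. This proves Theorem~\ref{th:exist}(ii). \qed

\subsection{Zeros of $\beta$}

For $\mu=0$, we have $d_{N-k}=\pm d_k$. The terms $j$ and $N+1-j$ of Eq.~\eqref{eq:U} then cancel, and $U=0$.

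Let $\mu\ne0$. Each product $d_kd_l$ is a polynomial in $w$ divided by $(1+w^2)^N$. Since $0\le w/\tau<1$, the quantities $\rho_k$ and $M_j$ are holomorphic in $|\tau|<1$. Hence $U$ is real analytic for $0<\tau<1$.

As $\tau\to0$, the following expansions hold uniformly in $r$:
\[
d_k=O(\tau^{|k-n|}),\qquad d_n=1+O(\tau^2),\qquad
d_{n\pm1}=\pm\sqrt{s(s+1)-\mu(\mu\pm1)}\;w+O(\tau^3).
\]
By the Cauchy-Schwarz inequality, the $j$th term of Eq.~\eqref{eq:U} has modulus at most $4\min\{\E[r^2d_{j-1}^2],\E[r^2d_j^2]\}$. This is $O(\tau^4)$ unless $j=n$ or $j=n+1$. These two terms give
\begin{equation}\label{eq:small}
U=-8\mu\,(\E[rw])^2+O(\tau^4)=-8\mu\,\tau^2m^2(\E\gamma-1)^2+O(\tau^4).
\end{equation}
So $U$ has no zeros for small $\tau>0$, and its zeros in $(0,1)$ are isolated.

Finally, take $s=3/2$ and $\mu=-1/2$. With $q=\sin^2(\alpha/2)$,
\[
(d_0^2,d_1^2,d_2^2,d_3^2)=\big(3q(1-q)^2,\ (1-q)(1-3q)^2,\ q(2-3q)^2,\ 3q^2(1-q)\big).
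\]
Choose the Gaussian packet and $V=2\sqrt6/5$, so that $\tau^2=2/3$. As $\kappa\to0$ at fixed $\kappa r>0$, we have $q\to2/5$, and the vector above tends to $(54,3,32,36)/125$. Since $\kappa\,\E r=\sqrt\pi/2$, dominated convergence gives
\begin{equation}
\kappa^2U\to\frac\pi{125}\Big(\frac{8262}{3249}-\frac{2784}{1225}-\frac{4608}{4624}\Big)<0 .
\end{equation}
Fix a small $\kappa$ for which $U<0$ at this velocity. By Eq.~\eqref{eq:small}, $U>0$ for small $V$. Hence $U$ vanishes at some $V\in(0,2\sqrt6/5)$. This proves Theorem~\ref{th:exist}(iii). \qed

\section{Large-spin limit}\label{app:limit}

The limit regions are invariant under reflection, so we again take $\mu=-s$. Recall that $2/s=4/N$.

\subsection{Spin coherent states}

Write $\ket{0_p}=D(p)\ket0$ and $\ket{1_p}=D(p)\ket1$. Then $\Psi=f\ket{0_p}$, and we put $\Psi_1=f\ket{1_p}$. The vector $\ket{0_p}$ is the $N$th tensor power of $(\cos\frac\alpha2,\e^{\I\phi}\sin\frac\alpha2)$. Equation~\eqref{eq:w} gives $\sin\alpha=r/y$ and $d\alpha/dr=1/(\gamma y)$. Differentiating with respect to $p_a$, we obtain
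\begin{equation}\label{eq:der}
\partial_a\ket{0_p}=\I N\mathcal A_a\ket{0_p}+\frac{\sqrt N}2u_a\ket{1_p},\qquad
\mathcal A=\sin^2\frac\alpha2\,\nabla\phi,\qquad
u=\e^{\I\phi}\Big(\frac{e_r}{\gamma y}+\I\frac{e_\phi}y\Big).
\end{equation}
Define $c=Qu$. The functions $\mathcal A$, $u$ and $c$ are smooth on the whole plane, and
\begin{equation}\label{eq:cu}
\re(\bar u_au_b)=(Q^{-1})_{ab},\qquad \re(\bar c_au_b)=\delta_{ab},\qquad
\re(\bar c_ac_b)=Q_{ab},\qquad \im(\bar c_1c_2)=\gamma y^2 .
\end{equation}

Let $\nu(p)\in S^2$ be the direction for which $(S\cdot\nu(p))\ket{0_p}=s\ket{0_p}$. The map $p\mapsto\nu(p)$ is a diffeomorphism onto an open cap contained in a hemisphere. It pulls the round metric back to $Q^{-1}$. Differentiating the eigenvalue equation gives
\begin{equation}\label{eq:Sdn}
(S\cdot\partial_a\nu)\ket{0_p}=\frac{\sqrt N}2u_a\ket{1_p}.
\end{equation}

We use the standard coherent-state calculus \cite{lieb}. The map $\mathcal I:\chi\mapsto\sqrt{N+1}\langle\nu|\chi\rangle$ is an isometry from the spin space into $L^2(S^2)$ with the normalized measure. The operators $\mathcal T(\varphi)=\mathcal I^\dagger\varphi\,\mathcal I$ satisfy $\mathcal T(1)=1$ and $\mathcal T(\nu_i)=S_i/(s+1)$. In the states $\mathcal I\ket{0_p}$ and $\mathcal I\ket{1_p}$, the variable $x=|\nu-\nu(p)|^2/4\in[0,1]$ has the respective densities
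\begin{equation}\label{eq:dens}
(N+1)(1-x)^N,\qquad N(N+1)x(1-x)^{N-1}.
\end{equation}

\begin{lemma}\label{le:toep}
There are Hermitian spin operators $\tilde g_a$, depending on $N$, such that $\tilde\ell_a=-2\I(p_a-\tilde g_a)\Psi$ satisfies
\begin{equation}\label{eq:toep}
\Big\|\frac{\sqrt N}2\tilde\ell_a-\I c_a\Psi_1\Big\|\to0\qquad(N\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
In the stereographic coordinate $w\e^{\I\phi}$, the inverse of the map $\nu(p)$ is
\[
p_+=\frac{2m\tau\,w\e^{\I\phi}}{\tau^2-w^2},\qquad \tau^2-w^2=\frac{2\tau^2}{\gamma+1}.
\]
Its first and second derivatives are therefore $O((1+r)^2)$ and $O((1+r)^3)$.

Put $R=N^{1/7}$. Multiply $p_a$ by a fixed smooth cutoff in $r/R$, with values in $[0,1]$, equal to one for $r\le R$ and to zero for $r\ge2R$. Extending by zero gives a real function $\varphi_a$ on $S^2$, with $|\varphi_a|\le2R$ and $C^2$ norm $O(R^3)$. Set $\tilde g_a=\mathcal T(\varphi_a)$.

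For $r\le R$, Taylor's formula on the sphere reads
\[
\varphi_a(\nu)=p_a+\sum_bQ_{ab}\,\partial_b\nu(p)\cdot\nu+O\big(R^3|\nu-\nu(p)|^2\big).
\]
We apply $\mathcal T$ and act on $\ket{0_p}$. By Eq.~\eqref{eq:dens}, the remainder contributes a vector of norm $O(R^3/N)$. Equation~\eqref{eq:Sdn} then gives
\[
(\tilde g_a-p_a)\ket{0_p}=\frac{\sqrt N}{N+2}\,c_a\ket{1_p}+O(R^3/N).
\]
Since $R^3/\sqrt N\to0$ and $\E|c|^2<\infty$, the region $r\le R$ contributes $o(1)$ to Eq.~\eqref{eq:toep}.

For $r>R$, we have $\|(p_a-\tilde g_a)\ket{0_p}\|\le3r$ and $N\le r^7$. This region contributes at most $\E[(18r^9+2|c|^2)\mathbf 1_{r>R}]$ to the squared norm, and this tends to zero.
\end{proof}

\subsection{Proof of parts (i) and (iii)}

Write $(\chi,\chi')=\E[\bar\chi\chi']$ for complex functions of $p$. Given smooth, compactly supported functions $\chi_1,\chi_2$, put $C_{ab}=\re(\bar c_b\chi_a)$. By Eq.~\eqref{eq:cu}, we have $\sum_bC_{ab}u_b=\chi_a$. Consider the symmetric operators
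\begin{equation}
X_a=\sum_b\Big[C_{ab}(\I\partial_b+N\mathcal A_b)+\frac\I2(\partial_bC_{ab})\Big].
\end{equation}
Symmetry implies $X_a\Psi\in\mathcal X$, so each $X_a$ can be replaced by a Hermitian operator of finite rank. Equation~\eqref{eq:der} gives
\[
X_a\Psi=\frac{\I\sqrt N}2\chi_a\Psi_1+O(1)
\]
in norm, where the remainder is a multiple of $\ket{0_p}$ with a coefficient independent of $N$. The commutator $[X_a,p_b]=\I C_{ab}$ gives $\tr X_a\partial_b\rho=\re(c_b,\chi_a)$. The mean of $X_a$ is $O(1)$, and we subtract it.

Smooth, compactly supported functions are dense in $L^2(|f|^2d^2p)$. A small error in the constraints can be removed by a real linear transformation of $(\chi_1,\chi_2)$ close to the identity. We have therefore shown the following.
\begin{quote}
$(*)$ If $\chi_a\in L^2(|f|^2d^2p)$ satisfy $\re(c_b,\chi_a)=\delta_{ab}$, then there are locally unbiased $X_a$, depending on $N$, with $(4/N)Z(X)\to[(\chi_a,\chi_b)]$.
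\end{quote}

Apply $(*)$ to $\chi_a=c_a/A$. Since $Z(X)_{11}\ge1/J$, we get $\liminf NJ/4\ge A$. On the other hand, Lemma~\ref{le:toep} gives $N\|\tilde\ell_a\|^2/4\to A$. Equation~\eqref{eq:pyth} now shows that $NJ/4\to A$ and $N\|\tilde\ell_a-\ell_a\|^2\to0$. Consequently $NU/4\to\im(c_1,c_2)=B$. This proves part (i).

The region $\cH$ is invariant under rotations. Apply Lemma~\ref{le:angle} in the eigenbasis of a subsequential limit. Part (i) then shows that this limit lies in $\cH_\infty$.

Conversely, take a diagonal element of $\cH_\infty$. Both regions are closed under adding positive semidefinite matrices, so we may assume equality in Eq.~\eqref{eq:Hinf}. The unit vectors $\hat c_1=c_1/\sqrt A$ and $\hat c_2=-\I c_2/\sqrt A$ have the real inner product $\beta_\infty$. We have $\vartheta_1+\arccos\beta_\infty+\vartheta_2=\pi/2$. Hence their real span contains orthonormal vectors $e_1,e_2$ with $(e_a,\hat c_a)=\cos\vartheta_a$. The functions
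\[
\chi_1=\frac{e_1}{\sqrt A\cos\vartheta_1},\qquad \chi_2=\frac{\I e_2}{\sqrt A\cos\vartheta_2}
\]
satisfy the constraints in $(*)$, and their Gram matrix is the chosen diagonal matrix. Adding a vanishing multiple of the identity to that matrix gives elements of $(4/N)\cH$. This proves part (iii). \qed

\subsection{Proof of part (ii): lower bound on the error}

Fix $W\ge0$ and $\epsilon>0$. Let $\sfV\in\cS$, and let $X=(X_1,X_2)$ be the commuting operators of a Naimark dilation. Put
\[
Y=W^{1/2}\sfV^{-1}X,\qquad \ell'=W^{1/2}\tilde\ell,\qquad c'=W^{1/2}c .
\]
Local unbiasedness and Eq.~\eqref{eq:free} give
\begin{equation}\label{eq:Theta}
\Theta:=\tr W\sfV^{-1}=\sum_a\|Y_a\Psi\|^2=\sum_a\re\langle Y_a\Psi,\ell'_a\rangle .
\end{equation}

Choose a continuous map $\tilde c:S^2\to\mathbb C^2$ with $\E|\tilde c(\nu(p))-c'(p)|^2<\epsilon^2$. The second density in Eq.~\eqref{eq:dens} concentrates at $x=0$. Together with Lemma~\ref{le:toep}, this gives
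\begin{equation}\label{eq:approx}
\Big(\sum_a\Big\|\frac{\sqrt N}2\mathcal I\ell'_a-\I\,\tilde c_a(\nu)\,\mathcal I\Psi_1\Big\|^2\Big)^{1/2}\le\epsilon+o(1).
\end{equation}
The $o(1)$ term does not depend on the measurement.

Let $\Gamma(\nu)$ be the maximum of $|e\cdot\tilde c(\nu)|$ over real unit vectors $e$. The operators $Y_1$, $Y_2$ and multiplication by functions of $\nu$ all commute. In their joint spectral representation, $Y$ is a real vector, so $|Y\cdot\tilde c|\le|Y|\,\Gamma$ pointwise. Equations~\eqref{eq:Theta} and \eqref{eq:approx} and the Cauchy-Schwarz inequality therefore yield
\[
\frac{\sqrt N}2\,\Theta\le\sqrt\Theta\,\big(\|\Gamma\,\mathcal I\Psi_1\|+\epsilon+o(1)\big).
\]
Concentration also gives $\|\Gamma\,\mathcal I\Psi_1\|^2\to\E\,\Gamma(\nu(p))^2$. By Eq.~\eqref{eq:cu}, $\max_e|e\cdot c'|^2=\emax(WQ)$. Hence
\[
\frac N4\tr W\sfV^{-1}\le\Big(\sqrt{\E\,\emax(WQ)}+2\epsilon+o(1)\Big)^2 .
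\]
Let $N\to\infty$ and then $\epsilon\to0$. Subsequential limits of $4\sfV/N$ are positive definite, by the SLD bound and part (i). They therefore lie in $\cS_\infty$. \qed

\subsection{Proof of part (ii): construction of the measurement}

\emph{An ancilla that cancels the phase.} Put $q(p)=\sin\frac\alpha2\,(\cos\phi,\sin\phi)$. Then $\mathcal A=q_1\nabla q_2-q_2\nabla q_1$, and the Jacobian matrix $q'$ has determinant $1/(4\gamma y^2)$. For a real matrix $\Xi$ with $\det\Xi=1$, let $\ket{z(p)}$ be the normalized coherent state of an auxiliary oscillator with amplitude
\[
z(p)=\sqrt N\,[(\Xi q)_1-\I(\Xi q)_2].
\]
We have $\langle z|\partial_az\rangle=\I\im(\bar z\,\partial_az)=-\I N\mathcal A_a$. The part of $\partial_a\ket z$ orthogonal to $\ket z$ is $\partial_az$ times a displaced one-photon state. By Eq.~\eqref{eq:der}, the product $\Omega=\ket{0_p}\otimes\ket{z(p)}$ satisfies
\begin{equation}\label{eq:Omega}
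\langle\Omega,\partial_a\Omega\rangle=0,\qquad
\re\langle\partial_a\Omega,\partial_b\Omega\rangle=\frac N4(Q^{-1}+H)_{ab},\qquad H=4(\Xi q')^{\mathsf T}(\Xi q').
\end{equation}
At any chosen point $p$, a suitable $\Xi$ makes $H$ equal to any positive matrix with $\det H=\det Q^{-1}$. In particular, for a real $K>0$ with $\tr K=1$, we may choose $H=Q^{-1/2}(K^{-1}-1)Q^{-1/2}$. At that point,
\begin{equation}\label{eq:K}
(Q^{-1}+H)^{-1}=Q^{1/2}KQ^{1/2}.
\end{equation}

\emph{The measurement.} Take finitely many real, smooth, compactly supported functions $\varphi_i(p)$ with $\sum_i\varphi_i^2\le1$, and one matrix $\Xi_i$ for each. The observer first applies the instrument
\[
\psi(p)\mapsto\varphi_i(p)\psi(p)\otimes\ket{z_i(p)},
\]
completed by a failure outcome. The observer then measures the commuting position operators $x=\I\nabla_p$. Neither step acts on the spin.

The outcome $i$ has probability $\pi_i=\E\varphi_i^2$, which does not depend on $\theta$. We discard the indices with $\pi_i=0$. By Eq.~\eqref{eq:Omega}, the conditional mean of $x$ is $\theta+\bar x_i$, with $\bar x_i$ independent of $N$. The conditional covariance is $(N/4)C_i+O(1)$, where
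\[
C_i=\frac1{\pi_i}\E[\varphi_i^2(Q^{-1}+H_i)].
\]
Put $F=\sum_i\pi_iC_i^{-1}$. On outcome $(i,x)$, report $\hat\theta=F^{-1}C_i^{-1}(x-\bar x_i)$, and on failure report zero. This estimator is unbiased at every $\theta$. Its MSE matrix at $\theta=0$ is $(N/4)F^{-1}+O(1)$.

\emph{The attainable matrices.} Let $K(p)>0$ be continuous with unit trace. Choose the $\varphi_i$ with small supports and with $\sum_i\varphi_i^2=1$ on a large disc. Choose $\Xi_i$ so that Eq.~\eqref{eq:K} holds at one point of the support of $\varphi_i$. Since $\E\tr Q<\infty$, refining the supports and enlarging the disc brings $F$ arbitrarily close to $\E[Q^{1/2}KQ^{1/2}]$. Measurable fields $K\ge0$ of unit trace can be approximated in mean by continuous positive ones. We can thus approach every point of the compact convex set
\begin{equation}\label{eq:F}
\mathcal F=\text{closure of }\big\{\E[Q^{1/2}KQ^{1/2}]:\ K(p)\ge0,\ \tr K(p)=1\big\}.
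\end{equation}

For $W\ge0$, the maximum of $\tr WF$ over $\mathcal F$ is $\E\,\emax(WQ)$. It is attained by taking $K$ to be a top eigenprojector of $Q^{1/2}WQ^{1/2}$. The set of symmetric matrices dominated by an element of $\mathcal F$ is closed and convex, and only functionals $W\ge0$ are bounded above on it. By the separation theorem, $\sfV\in\cS_\infty$ therefore implies $\sfV^{-1}\le F$ for some $F\in\mathcal F$. We approach $F^{-1}$ as above and add independent centered noise with covariance $(N/4)(\sfV-F^{-1})$. This completes the proof of Theorem~\ref{th:limit}. \qed

\section{Proof of Corollary~\ref{co}}\label{app:co}

Let $\sfV\in\cS_\infty$ with $\sfV_{11}=1/A$. Then $(\sfV^{-1})_{11}\ge A=\E Q_{11}$. For $W=\operatorname{diag}(1,\epsilon)$, the quotient $[\emax(WQ)-Q_{11}]/\epsilon$ lies in $[0,Q_{22}]$ and tends to $Q_{12}^2/Q_{11}$ as $\epsilon\to0$. Equation~\eqref{eq:Sinf} and dominated convergence give
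\[
\frac1{\sfV_{22}}\le(\sfV^{-1})_{22}\le\E\frac{Q_{12}^2}{Q_{11}}=A-\E\frac{\det Q}{Q_{11}}=A-B .
\]
The last step uses $\det Q=\gamma^2y^4$ and the fact that the angular average of $1/Q_{11}$ is $1/(\gamma y^2)$. Equality is reached when $K$ in Eq.~\eqref{eq:F} projects onto $Q^{1/2}(1,0)^{\mathsf T}$, which gives $F=\operatorname{diag}(A,A-B)$.

Taking $W$ to be the identity gives $\tr\sfV\ge4/\tr\sfV^{-1}\ge4/\E[y^2\gamma^2]$. Here equality is reached with $K=e_re_r^{\mathsf T}$. This proves Eq.~\eqref{eq:coS}.

In $\cH_\infty$, every eigenvalue is at least $1/A$. The condition $\sfV_{11}=1/A$ therefore forces $\sfV$ to be diagonal with $\vartheta_1=0$, and the least $\vartheta_2$ is $\arcsin\beta_\infty$. By convexity of $1/\cos^2\vartheta$, the trace is least at $\vartheta_1=\vartheta_2=\frac12\arcsin\beta_\infty$. This proves Eq.~\eqref{eq:coH}.

The two values of $A\omega$ are strictly ordered because $0<\beta_\infty<1$. For the traces, $\gamma$ is not almost everywhere constant, so the Cauchy-Schwarz inequality is strict:
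\[
A^2-B^2=\tfrac14\,\E[y^2(\gamma-1)^2]\;\E[y^2(\gamma+1)^2]>\tfrac14\big(\E[y^2(\gamma^2-1)]\big)^2 .
\]
Hence $A+\sqrt{A^2-B^2}>\E[y^2\gamma^2]$. \qed

\end{document}
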